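\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zhat}{\hat{\bbZ}}
\newcommand{\KO}{\operatorname{K_0}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\fa}{\mathfrak{a}}

\title{Grothendieck rings of fields with small absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halupczok attached motives to the definable sets of perfect PAC fields with
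pro-cyclic Galois group and asked what happens for larger Galois groups.
We study this question for all fields of characteristic zero with small
absolute Galois group, PAC or not, allowing parameters.
If the Grothendieck ring of definable sets of such a field is not zero, then
the field has a henselian valuation whose residue field has virtually
pro-cyclic Galois group. Up to finite index, we determine exactly which
Galois groups occur; they are virtually metabelian.

Moreover, if there is an Euler characteristic whose value on the line is not
a root of unity, as any motivic invariant would provide, then the Galois
group is pro-cyclic.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

Every additive and multiplicative invariant of the definable sets of a field
$K$ factors through the Grothendieck ring $\KO(K)$. This ring can be zero,
and it is zero precisely when some definable set is in definable bijection
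with itself minus a point \cite{KS}. So the first question about
such invariants is for which fields there are any at all.

Until now, this has been decided one class of fields at a time. The ring is
not zero for algebraically closed, real closed and pseudo-finite fields. It is
zero for $p$-adic fields and for various fields of Laurent series, by
Cluckers and Haskell \cite{CH}, \cite{Cl}. Denef and Loeser \cite{DL} attached
motives to sets definable in pseudo-finite fields, and Halupczok \cite{Ha2}
extended their construction to perfect pseudo algebraically closed (PAC)
fields with pro-cyclic Galois group. He had shown before that his measure for
these fields has no analogue for the Galois group $\Zhat*\Zhat$
\cite{Ha1}. In \cite[Section~5.4]{Ha2}, he asks about motives for larger
Galois groups and suggests that for $\Zhat*\Zhat$ the Grothendieck ring might
collapse altogether.

The closest general result we know of is due to Kraj\'\i\v{c}ek and Scanlon
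\cite{KS}: a field with a \emph{strong ordered} Euler characteristic is
perfect and quasi-finite. There, the invariant has to be non-negative and to
satisfy a Fubini property. Motivic invariants come with no such positivity.

In this article we require nothing of the invariant. Instead we assume that
the field has only finitely many extensions of each degree; this covers every
field with finitely generated absolute Galois group. The mere non-vanishing of
$\KO(K)$ then turns out to determine the shape of the Galois group
(Theorem~\ref{thm:main}), and the pro-cyclicity assumed in \cite{Ha2} turns
out to be necessary for motives, even for fields that are not PAC
(Theorem~\ref{thm:cyclic}).

The starting point is to look at $M^\times/L^\times$, for finite extensions
$K\subset L\subset M$, in two ways. As a set, it is a projective space, whose
class we know. As a group, it is governed by Kummer theory. When $M$ has more
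power classes than $L$, the group has a finite index subgroup which is a
disjoint union of several copies of itself.

\subsection{The results in detail}

``Definable'' means definable with parameters in the language of rings. The
ring $\KO(K)$ is generated by the classes of the definable subsets of the
$K^n$, up to definable bijection, with disjoint union as sum and cartesian
product as product. By an \emph{Euler characteristic} on $K$ we mean a ring
homomorphism $\chi$ from $\KO(K)$ to a field of characteristic zero. One exists
whenever $\KO(K)\ne0$ (Lemma~\ref{lem:char}).

We write $\tilde K$ for the algebraic closure and $G_K$ for the absolute Galois
group of $K$. A pro-finite group is \emph{small} if it has finitely many open
subgroups of each index. Subgroups of pro-finite groups are closed, and
homomorphisms are continuous. The trivial valuation counts as henselian.

\begin{defn}
A pro-finite group is \emph{of scalar type} if it has the form
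\[
\Bigl(\prod_{p}\bbZ_p^{r_p}\Bigr)\rtimes Q\qquad(r_p\in\bbN),
\]
where $Q$ is torsion-free and pro-cyclic and acts on each $\bbZ_p^{r_p}$
through a character $Q\to\bbZ_p^\times$.
\end{defn}

Such groups are metabelian and small.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic zero such that $G_K$ is small and
$\KO(K)\neq0$. Then:
\begin{enumerate}
\item $K$ has a henselian valuation whose residue field has virtually
pro-cyclic absolute Galois group.
\item $G_K$ has an open subgroup of scalar type.
\end{enumerate}
Conversely, each group of scalar type is the absolute Galois group of a field
$K$ of characteristic zero with $\KO(K)\ne0$.
\end{thm}

In particular, $\KO(K)=0$ as soon as $G_K$ is finitely generated and not
virtually metabelian. This contains the vanishing for $p$-adic fields. It also
applies to the fixed field of any finitely many automorphisms of $\tilde\bbQ$
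which do not generate a virtually metabelian group.

The fields we construct for the converse have $\chi(K)=1$. For finer
invariants, the answer is exact, with no passage to a subgroup.

\begin{thm}\label{thm:cyclic}
Let $K$ be a field of characteristic zero with $G_K$ small. If $K$ has an
Euler characteristic $\chi$ such that $\chi(K)$ is not a root of unity, then
$G_K$ is torsion-free and pro-cyclic. Conversely, every PAC field of
characteristic zero with pro-cyclic Galois group has such an Euler
characteristic.
\end{thm}

The converse part is a quick consequence of \cite{Ha2}. The direct part
applies to any homomorphism from $\KO(K)$ to a Grothendieck ring of motives
that sends the line to the Lefschetz motive: compose it with the Poincar\'e
polynomial.

\begin{cor}\label{cor:pac}
Let $K$ be a PAC field of characteristic zero with $G_K$ small. If
$\KO(K)\ne0$, then $G_K$ is virtually pro-cyclic. If $G_K$ is virtually
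pro-cyclic, then $\KO(L)\neq0$ for some finite extension $L$ of $K$.
\end{cor}

Indeed, a PAC field with a non-trivial henselian valuation is separably closed
\cite[Corollary~11.5.5]{FJ}, and finite extensions of PAC fields are PAC.
The case singled out by Halupczok can be settled in every characteristic.

\begin{prop}\label{prop:free}
If $G_K$ is a free pro-finite group of finite rank at least two, then
$\KO(K)=0$.
\end{prop}

A word on parameters: in \cite{Ha2}, the question is phrased for the
incomplete theory of perfect PAC fields with Galois group $\Zhat*\Zhat$ that
contain a given field $k$, with constants for $k$ only.
Proposition~\ref{prop:free} says that the ring collapses in each model once
finitely many elements are named. Naming them is necessary: this theory has a
model containing $\tilde k$, and intersecting with $\tilde k^n$ turns
$k$-definable sets and bijections into constructible ones.

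Section~\ref{sect:kummer} contains the counting arguments and the proof of
Proposition~\ref{prop:free}. Theorem~\ref{thm:main} is proved in
Section~\ref{sect:proof} and Theorem~\ref{thm:cyclic} in
Section~\ref{sect:cyclic}. Section~\ref{sect:open} describes what we leave
open.

\section{Euler characteristics and Kummer theory}
\label{sect:kummer}

For an abelian group $B$, we write $B[p]$ and $B/p$ for the kernel and the
cokernel of multiplication by $p$. For a field $L$ of characteristic different
from $p$, put $d_p(L):=\dim_{\bbF_p}L^\times/p$. This is finite if $G_L$ is
small.

\subsection{Euler characteristics}

\begin{lem}\label{lem:char}
If $K$ is a field with $\KO(K)\ne0$, then $K$ has an Euler characteristic.
\end{lem}

\begin{proof}
For $X\subset K^n$ definable, let $\binom Xj$ be the set of $j$-element subsets
of $X$. It is a definable set if we code a subset $S$ by the coefficients of
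$\prod_{x\in S}(T+x_1U_1+\dots+x_nU_n)$. The series
$\lambda(X):=\sum_j[\binom Xj]t^j$ is invariant under definable bijections and
turns disjoint unions into products. Hence it extends to a group homomorphism
$\lambda\colon\KO(K)\to1+t\KO(K)[[t]]$.

If a positive integer $m$ vanishes in $\KO(K)$, then $(1+t)^m=\lambda(m)=1$,
and the coefficient of $t^m$ gives $1=0$. So $\KO(K)\otimes\bbQ\neq0$, and we
may divide by a maximal ideal.
\end{proof}

For the rest of this section, fix a field $K$ with $G_K$ small and an Euler
characteristic $\chi$ on $K$. Put $q:=\chi(K)$.

After choosing a basis, a finite extension $L$ of $K$ is definable in $K$. So
$\chi$ induces an Euler characteristic on $L$, also written $\chi$, with
$\chi(L)=q^{[L:K]}$. If $M/L$ has degree $n$, then
$M^\times/L^\times=\bbP^{n-1}(L)$ is a definable group, and
\begin{equation}\label{eq:proj}
\chi(M^\times/L^\times)=1+\chi(L)+\dots+\chi(L)^{n-1}.
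\end{equation}

\begin{defn}
A finite extension $F$ of $K$ is \emph{good} if $\sqrt{-1}\in F$ and
$\chi(M^\times/L^\times)\ne0$ for all finite extensions $F\subset L\subset M$.
\end{defn}

Good extensions exist. If $\chi(L_0)=1$ for some finite extension $L_0$, take
$F=L_0(\sqrt{-1})$; then \eqref{eq:proj} always equals $n$. Otherwise take
$F=K(\sqrt{-1})$; multiplying \eqref{eq:proj} by $\chi(L)-1$ gives
$\chi(M)-1\neq0$.

\subsection{Definable abelian groups}

\begin{lem}\label{lem:index}
Let $\phi$ be a definable endomorphism of a definable abelian group $B$.
Suppose that $\bigcup_n\ker\phi^n$ and $\coker\phi$ are finite and that
$|\ker\phi|\ne|\coker\phi|$. Then $\chi(B)=0$.
\end{lem}

\begin{proof}
Choose $n$ with $\ker\phi^n=\ker\phi^{n+1}$. Then $B':=\phi^n(B)$ has finite
index in $B$, and $\phi$ is injective on $B'$. By the snake lemma, the quotient
$h:=|\coker\phi|/|\ker\phi|$ is the same for $B$ and for $B'$. So $B'$ is the
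union of $h\neq1$ cosets of $\phi(B')$, each in definable bijection with $B'$.
Thus $\chi(B')=h\chi(B')$. It follows that $\chi(B')=0$ and
$\chi(B)=(B:B')\chi(B')=0$.
\end{proof}

For a finite extension $L/E$ and $B=L^\times/E^\times$, we will use the exact
sequence
\begin{equation}\label{eq:snake}
0\to E^\times[p]\to L^\times[p]\to B[p]\to E^\times/p\to L^\times/p\to B/p\to0.
\end{equation}

\begin{prop}\label{prop:const}
Let $F$ be good, let $p$ be a prime different from the characteristic, and put
$E:=F(\mu_p)$. Then $d_p(L)=d_p(E)$ for every finite separable extension $L/E$.
\end{prop}

\begin{proof}
We first check that $B:=L^\times/E^\times$ has finite $p$-primary torsion. Let
$M$ be the Galois closure of $L/E$. If $x\in L^\times$ and $x^{p^n}\in E$, then
$c_x\colon\sigma\mapsto\sigma(x)/x$ is a cocycle
$\Gal(M/E)\to\mu_{p^\infty}\cap M$, and it determines the class of $x$ in $B$.
We are done if $\mu_{p^\infty}\cap M$ is finite. If it is infinite, then
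$\Gal(E(\mu_{p^\infty})/E)$ is a finite subgroup of the torsion-free group
$1+2p\bbZ_p$ (for $p=2$, recall that $\sqrt{-1}\in E$). So
$\mu_{p^\infty}\subset E$, and the $c_x$ are homomorphisms from a finite group
to $\mu_{p^\infty}$. There are only finitely many of those.

By \eqref{eq:snake}, $|B/p|/|B[p]|=p^{d_p(L)-d_p(E)}$. As $\chi(B)\ne0$,
Lemma~\ref{lem:index} shows that this quotient is $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose $\KO(K)\neq0$. Choose $\chi$, a good $F$, and $p$ and $E$ as in
Proposition~\ref{prop:const}. For each finite separable $L/E$, the group $G_L$
is free of rank $d_p(L)$. This rank is at least two, so by Schreier's formula
it grows in every proper extension. That contradicts
Proposition~\ref{prop:const}.
\end{proof}

\emph{From now on, $K$ has characteristic zero.}

Let $L/F$ be a finite abelian extension with $\mu_p\subset L$, whose group
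$\Delta$ has exponent dividing $p-1$. Every $\bbF_p[\Delta]$-module $W$ is the
direct sum of its eigenspaces $W^\psi$, for $\psi\colon\Delta\to\bbF_p^\times$.
Let $\omega$ be the character of $\Delta$ on $\mu_p$. Kummer theory gives
$(L^\times/p)^\psi\cong\Hom(G_L,\bbF_p)^{\psi\omega^{-1}}$. In particular,
\begin{equation}\label{eq:eigen}
(L^\times/p)^1=F^\times/p\quad\text{and}\quad
(L^\times/p)^\omega\cong\Hom(G_F,\bbF_p).
\end{equation}

\begin{lem}\label{lem:eigen}
In this situation, let $F$ be finite over $K$ and suppose
$(L^\times/p)^\psi\neq0$ for some $\psi\ne\omega$. Then $\chi(L^\times)=0$.
If $\psi\neq1$, then also $\chi(L^\times/F^\times)=0$.
\end{lem}

\begin{proof}
Let $\fa$ be the kernel of the ring homomorphism $\bbZ[\Delta]\to\bbF_p$
given by $\psi$. It is an invertible ideal, because the order $\bbZ[\Delta]$ is
maximal at $p$. The Picard group of an order is finite, so $\fa^h=(\phi)$ for
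some $h\geq1$ and $\phi\in\bbZ[\Delta]$.

Let $B$ be $L^\times$ or, if $\psi\ne1$, possibly $L^\times/F^\times$. In both
cases $B[p]^\psi=0$ and $(B/p)^\psi\ne0$; in the second case this follows by
taking $\psi$-eigenspaces in \eqref{eq:snake}. So no non-trivial element of $B$
is killed by $\fa$, and hence $\phi$ is injective on $B$. Furthermore,
$p^hB\subset\phi B\subset\fa B\neq B$, so $\coker\phi$ is finite and
non-trivial. Now apply Lemma~\ref{lem:index}.
\end{proof}

\subsection{Radical extensions}

The constancy of $d_p$ means that the extensions of a good field are obtained
by radicals. Closely related statements are known for rigid fields \cite{Wa}
and for pro-$p$ groups all of whose open subgroups need the same number of
generators \cite{KlS}. In our situation there is a short direct proof.

\begin{prop}\label{prop:radical}
Let $F$ be good.
\begin{enumerate}
\item For each $p$, the group $G_{F(\mu_p)}$ has a normal subgroup of order
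prime to $p$ whose quotient $P$ is a metabelian pro-$p$ group with minimal
number of generators $d_p(F(\mu_p))$. In particular, the Sylow $p$-subgroups of
$G_F$ are isomorphic to $P$.
\item The group $G_{F(\mu_\infty)}$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E:=F(\mu_p)$ and $d:=d_p(E)$. Let $E_\infty$ be obtained from $E$ by
adjoining all $p^n$-th roots of all elements of $E$, for all $n$. Then
$P:=\Gal(E_\infty/E)$ is a pro-$p$ group which needs exactly $d$ generators.

By Kummer theory, $A:=\Gal(E_\infty/E(\mu_{p^\infty}))$ embeds equivariantly
into $\Hom(E^\times,\bbZ_p(1))$. So $A$ is torsion-free abelian, and $P$ acts
on it by scalars congruent to $1$ modulo $p$. The quotient
$Z:=P/A\subset1+2p\bbZ_p$ is trivial or isomorphic to $\bbZ_p$. Hence
$P=A\rtimes Z$, and its Frattini quotient is $A/p\times Z/p$. Thus $d$ is the
sum of the $\bbZ_p$-ranks of $A$ and $Z$. The same description applies to each
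open subgroup of $P$, with $A$ and $Z$ replaced by open subgroups. So all open
subgroups of $P$ need exactly $d$ generators.

Now let $L/E$ be finite. The group $\Gal(LE_\infty/L)$ is open in $P$, so it
needs $d$ generators, and $d=d_p(L)$ by Proposition~\ref{prop:const}. Therefore
$LE_\infty$ contains the $p$-th roots of all elements of $L$. As $L$ was
arbitrary, no finite extension of $E_\infty$ has a cyclic extension of degree
$p$. So $G_{E_\infty}$ has order prime to $p$, which proves (1).

As $A$ is abelian, the commutator subgroup of $G_{F(\mu_\infty)}$ lies in
$G_{E_\infty}$. So its order is prime to $p$ for every $p$, which proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

\subsection{Some preliminary lemmas}

We use the following facts from valuation theory. The second one is the deep
ingredient; it is due to Koenigsmann \cite{Ko}, see also
\cite[Theorem~5.4.3]{EP}.

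\begin{fact}[{\cite[Section~4.4]{EP}}]\label{fact:canon}
Each field $F$ has a \emph{canonical} henselian valuation $v$. It is comparable
to every henselian valuation on $F$, and if one of these is strictly finer than
$v$, then the residue field of $v$ is separably closed. If $F$ is not separably
closed and is finite over a subfield $K$, then $v|_K$ is henselian.
\end{fact}

\begin{fact}\label{fact:ko}
Let $k$ be a field. Suppose that a Sylow $p$-subgroup of $G_k$ is not
pro-cyclic, is not isomorphic to $\bbZ_2\rtimes\bbZ/2$, and has a non-trivial
abelian normal subgroup. Then $k$ has a henselian valuation whose residue
characteristic is not $p$ and whose value group is not $p$-divisible.
\end{fact}

Recall that $G_k$ is torsion-free unless $k$ is formally real. So if
$\sqrt{-1}\in k$, then Fact~\ref{fact:ko} applies whenever the Sylow subgroup
is solvable and not pro-cyclic.

We also need some standard ramification theory \cite[Chapter~5]{EP}. Let $F$ be
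henselian with residue field $k$ of characteristic different from $p$, value
group $\Gamma$ and inertia group $T$. Then $G_F/T\cong G_k$. The group $T$
fixes all roots of unity of order prime to the characteristic of $k$. The wild
inertia group has order prime to $p$, and $G_F$ acts on the $p$-part of the
tame inertia group by the cyclotomic character; this $p$-part is a free
$\bbZ_p$-module of rank $\dim\Gamma/p$. The extension $F(\mu_p)/F$ is
unramified, with group $\Delta\cong\Gal(k(\mu_p)/k)$, and there is an exact
sequence of $\Delta$-modules
\begin{equation}\label{eq:val}
0\to k(\mu_p)^\times/p\to F(\mu_p)^\times/p\to\Gamma/p\to0,
\end{equation}
with trivial action on the last term.

For a field $F$ of characteristic zero, let $v_p$ be the finest coarsening of
its canonical henselian valuation $v$ whose residue characteristic is not $p$.
Let $k_p$ be the residue field of $v_p$.

\begin{lem}\label{lem:vp}
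Let $F$ have characteristic zero. Suppose that $\sqrt{-1}\in F$ and that the
Sylow $p$-subgroups of $G_F$ are solvable.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G_{k_p}$ are trivial or isomorphic to
$\bbZ_p$.
\item If some henselian valuation on $F$ has a residue field $k$ of
characteristic different from $p$ with $k^\times/p=0$, then $k_p^\times/p=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are clear if $k_p$ is separably closed, so assume that it is
not. Then every henselian valuation $u$ of residue characteristic different
from $p$ is a coarsening of $v_p$. Indeed, otherwise $u$ would be strictly
finer than $v$. Then $v$ would have a separably closed residue field of
characteristic different from $p$, and we would have $v_p=v$.

If (1) failed, Fact~\ref{fact:ko} would give a non-trivial henselian valuation
on $k_p$ of residue characteristic different from $p$. Its composition with
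$v_p$ contradicts what we just saw. In (2), $k_p$ is the residue field of a
valuation on $k$, so $k^\times/p=0$ implies $k_p^\times/p=0$.
\end{proof}

The next lemma provides a definable choice function. The method, turning an
automorphism of a model into an element that commutes with the Galois group,
comes from work of Beyarslan and Hrushovski \cite{BH}; see also \cite{BC}.

\begin{lem}\label{lem:choice}
Let $F$ be as in Lemma~\ref{lem:vp}, with $G_F$ small. Suppose that
$\mu_p\not\subset F$ and $k_p^\times/p\ne0$. Let $g\in\mathrm{PGL}_m(F)$ have
order $p$ and no fixed point in $\bbP^{m-1}(F)$. Then there is a definable set
$Y\subset\bbP^{m-1}(F)$ which meets each orbit of $g$ exactly once.
\end{lem}

\begin{proof}
Consider the space of complete types over $F$ of points of $\bbP^{m-1}$. If $g$
fixes none of them, then $\langle g\rangle$ acts freely on this pro-finite
space. It then has a clopen fundamental domain, which gives $Y$.

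So suppose that $g$ fixes a type. Then there are an elementary extension $F'$
of $F$, a point $x\in\bbP^{m-1}(F')$ and an automorphism $\tau$ of $F'$ over
$F$ with $\tau(x)=gx\neq x$. The restriction of $\tau$ to $F(x)$ has order $p$;
let $F_0$ be its fixed field.

Since $G_F$ is small, the algebraic closure of $F'$ is
$F'\otimes_F\tilde F$. On it, $\tau$ acts through the first factor and $G_F$
through the second. These two actions commute, and they restrict to the
algebraic closure of $F_0$, fixing $F_0$. Let $Z\subset G_{F_0}$ be the Sylow
$p$-subgroup of the closed subgroup generated by $\tau$. It is non-trivial and
torsion-free, so $Z\cong\bbZ_p$. As $Z$ fixes $\tilde F$, we have found a
subgroup $Z\times G_F$ of $G_{F_0}$. Let $F_1$ be its fixed field. Then $F$ is
relatively algebraically closed in $F_1$, and $F_1$ satisfies the hypotheses of
Lemma~\ref{lem:vp}. Let $u$ be the valuation $v_p$ of $F_1$, with residue field
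$k$.

We have $\Hom(G_{F_1},\bbF_p)\ne0$, so $(F_1(\mu_p)^\times/p)^\omega\neq0$ by
\eqref{eq:eigen}. As $\omega\ne1$, the sequence \eqref{eq:val} gives
$(k(\mu_p)^\times/p)^\omega\neq0$. By Lemma~\ref{lem:vp}~(1),
$k(\mu_p)^\times/p$ has dimension at most one. So its invariant part
$k^\times/p$ vanishes, and every $u$-unit of $F_1$ is a $p$-th power.

Because $F$ is relatively algebraically closed in $F_1$, the restriction $u|_F$
is henselian, and its units are $p$-th powers in $F$. Now
Lemma~\ref{lem:vp}~(2) gives $k_p^\times/p=0$, a contradiction.
\end{proof}

\subsection{The structure of the Galois group}

Let $K$ be as in Theorem~\ref{thm:main}. Choose an Euler characteristic $\chi$
and a good extension $F$. The valuations $v$, $v_p$ and the fields $k_p$ now
refer to $F$. By Proposition~\ref{prop:radical}, Lemma~\ref{lem:vp} applies to
$F$ for every $p$.

\begin{prop}\label{prop:residue}
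For each $p$, the group $G_{k_p}$ has a normal subgroup of order prime to $p$
whose quotient is trivial or isomorphic to $\bbZ_p$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vp}, we may assume that the Sylow $p$-subgroups of $G_{k_p}$
are isomorphic to $\bbZ_p$. Put $E:=F(\mu_p)$ and $\Delta:=\Gal(E/F)$. The
group $G_{k_p(\mu_p)}$ is a quotient of $G_E$. So by
Proposition~\ref{prop:radical}, it has a normal subgroup $N$ of order prime to
$p$ with quotient $\bbZ_p$. Hence $W:=k_p(\mu_p)^\times/p$ is one-dimensional,
and $\Delta$ acts on it by a character $\psi$. Since $W$ embeds into
$E^\times/p$ and $F$ is good, Lemma~\ref{lem:eigen} shows that
$\psi\in\{1,\omega\}$.

Suppose that $\psi=1\ne\omega$. Then $k_p^\times/p=W\neq0$. By \eqref{eq:val},
$\Delta$ acts trivially on $E^\times/p$, so $F^\times/p\to E^\times/p$ is
bijective. By \eqref{eq:snake}, the $p$-th power map of $B:=E^\times/F^\times$
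is therefore surjective with kernel $\mu_p$. Apply Lemma~\ref{lem:choice} to
multiplication by a primitive $p$-th root of unity on $B$. The resulting set
$Y$ satisfies $\chi(B)=p\chi(Y)$. But the $p$-th power map is a bijection
$Y\to B$, so $\chi(B)=\chi(Y)$. Thus $\chi(B)=0$, although $F$ is good.

So $\psi=\omega$. This means that $\Delta$ acts trivially on
$\Hom(G_{k_p(\mu_p)},\bbF_p)$. As its order is prime to $p$, it acts trivially
on $G_{k_p(\mu_p)}/N\cong\bbZ_p$. Hence $G_{k_p}/N\cong\bbZ_p\times\Delta$, and
the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1) and (2)]
Let $\pi_p\colon G_F\to G_{k_p}\to Q_p$ be the surjection given by
Proposition~\ref{prop:residue}, where $Q_p$ is trivial or $\bbZ_p$. Together,
the $\pi_p$ define a surjection from $G_F$ onto the torsion-free pro-cyclic
group $Q:=\prod_pQ_p$. Let $A$ be its kernel, and let $T_p$ be the inertia
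group of $v_p$. Both $A$ and $T_p$ are normal subgroups of $\ker\pi_p$ of index
prime to $p$. Therefore
\begin{equation}\label{eq:inertia}
\text{every pro-$p$ subgroup of $A$ lies in $T_p$.}
\end{equation}

(1) The inertia group of $v$ contains all $T_p$, so it contains $A$. Hence the
absolute Galois group of the residue field of $v$ is a quotient of $Q$. If $F$
is not algebraically closed, then $v|_K$ is henselian by Fact~\ref{fact:canon},
and it has the required property. If $F$ is algebraically closed, then $G_K$ is
finite and the trivial valuation will do.

(2) Let $\ell$ be the residue characteristic of $v$. Put $F':=F(\mu_\ell)$ if
$\ell>0$ and $F':=F$ otherwise, and let $A':=A\cap G_{F'}$. We claim that each
Sylow $p$-subgroup $A'_p$ of $A'$ fixes all roots of unity. If $k_p$ has
characteristic zero, this follows from \eqref{eq:inertia}. Otherwise, $k_p$ has
characteristic $\ell\ne p$, and \eqref{eq:inertia} takes care of the roots of
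unity of order prime to $\ell$. On $\mu_{\ell^\infty}$, the pro-$p$ group
$A_p'$ acts through the pro-$\ell$ group $1+\ell\bbZ_\ell$, hence trivially.

By the claim and Proposition~\ref{prop:radical}~(2), $A'$ is abelian. So
$A'=\prod_pA'_p$, and each $A'_p$ is normal in $G_{F'}$. By
\eqref{eq:inertia}, $A'_p$ embeds equivariantly into the $p$-part of the tame
inertia group of $v_p$. It is therefore a free $\bbZ_p$-module of finite rank
on which $G_{F'}$ acts by scalars. Finally, $G_{F'}/A'$ is an open subgroup of
$Q$. It is torsion-free and pro-cyclic, hence projective, so the extension
splits. Thus $G_{F'}$ is of scalar type.
\end{proof}

\subsection{Existence of Euler characteristics}

We will use \cite[Theorem~23.1.1]{FJ} twice. It says that if $L/k$ is a Galois
extension and $G\to\Gal(L/k)$ is an epimorphism from a projective group, then
there is a perfect PAC field containing $k$ with absolute Galois group $G$,
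such that the given epimorphism is the restriction map.

\begin{prop}\label{prop:pac}
Let $k$ be a PAC field of characteristic zero with $G_k$ pro-cyclic. Then $k$
has an Euler characteristic whose value on $k$ is not a root of unity, and also
one whose value on $k$ is $1$.
\end{prop}

\begin{proof}
Being projective, $G_k$ is isomorphic to a direct factor $Q$ of $\Zhat$. Choose
a pseudo-finite field $k_1\supset k$ such that $G_{k_1}\to G_k$ is the
projection $\Zhat\to Q$, and let $k_2\supset k_1$ be the fixed field of the
factor $Q$. Then $k_2$ is PAC and $G_{k_2}\to G_k$ is an isomorphism, so $k_2$
is an elementary extension of $k$ \cite[Section~20.3]{FJ}.

For $X\subset k^n$ definable, the set $X(k_2)\cap k_1^n$ is definable in $k_1$
by \cite[Theorem~1.3]{Ha2}. As in the proof of that theorem, a $k$-definable
bijection commutes with $\Gal(k_2/k_1)$ and so restricts to a bijection between
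such sets. We obtain a ring homomorphism $\KO(k)\to\KO(k_1)$ which sends $[k]$
to $[k_1]$.

By Ax's theorem \cite{Ax}, $k_1$ embeds elementarily into an ultraproduct of
finite fields. Counting points then gives a homomorphism from $\KO(k)$ to an
ultrapower ${}^*\bbZ$ of $\bbZ$, and it sends $[k]$ to an infinite number $q$.
Passing to the fraction field yields the first Euler characteristic. No
positive integer is divisible by $q-1$, so the ring ${}^*\bbZ/(q-1)$ maps to a
field of characteristic zero. This yields the second one.
\end{proof}

The next construction is a version for definable sets of the motivic Serre
invariant of Loeser and Sebag \cite{LS}.

\begin{prop}\label{prop:hensel}
Let $K$ have a non-trivial henselian valuation $v$ with value group $\Gamma$
and residue field $k$ of characteristic zero. Suppose that $G_k$ is small and
that $k$ has an Euler characteristic $\chi_k$ with $\chi_k(k)=1$. Then $K$ has
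an Euler characteristic.
\end{prop}

\begin{proof}
We work in the language of valued fields, with constants for $K$. Let
$\RV^\times=K^\times/(1+\mathfrak m)$, and let $\RV^\times_{<1}$ be the image of
$\mathfrak m\smallsetminus\{0\}$, where $\mathfrak m$ is the maximal ideal. The
theory of $K$ is $1$-h-minimal \cite{CHR}. So by a theorem of Stout and
Vermeulen \cite{SV}, which extends one of Hrushovski and Kazhdan \cite{HK},
there is a semiring homomorphism from the Grothendieck semiring of definable
sets in $K$ to $\mathrm{K}_+\RV[*]/I_{\mathrm{sp}}$. Here $\mathrm{K}_+\RV[*]$
is a graded semiring made of definable subsets of powers of $\RV^\times$, up to
definable bijections, and the congruence $I_{\mathrm{sp}}$ is generated by
$[1]_1\sim[\RV^\times_{<1}]_1+[1]_0$. So it suffices to find an Euler
characteristic on the definable subsets of the $(\RV^\times)^n$ which vanishes
on $\RV_{<1}^\times$.

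We use the standard consequences of relative quantifier elimination (see
\cite{Fl}). The structure induced on $\RV^\times$ is that of the exact sequence
$1\to k^\times\to\RV^\times\to\Gamma\to0$, together with the field structure of
$k$ and the order of $\Gamma$. The structure induced on $k$ is that of a pure
field, and definable maps from subsets of $k^n$ to $\Gamma$ have finite image.

Let $X\subset(\RV^\times)^n$ be definable. Its fiber $X_\gamma$ over
$\gamma\in\Gamma^n$ is a definable subset of a torsor under $(k^\times)^n$, so
$\chi_k(X_\gamma)$ is well defined. For $w\in\bbZ^n\smallsetminus\{0\}$, call
$X_\gamma$ \emph{$w$-stable} if it is stable under
$a^w:=(a^{w_1},\dots,a^{w_n})$ for all $a\in k^\times$.

If $X_\gamma$ is $w$-stable, then $\chi_k(X_\gamma)=0$. Indeed, after a monomial
change of coordinates, we have $w=(m,0,\dots,0)$ with $m\geq1$. Then $X_\gamma$
is a finite disjoint union of products in which one factor is a coset of
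$(k^\times)^m$. Such a coset has Euler characteristic
$\chi_k(k^\times)/|k^\times/m|=0$.

We claim that for all but finitely many $\gamma$, the fiber $X_\gamma$ is
$w$-stable for some $w$. By compactness, it is enough to find such a $w$ for
each $\gamma\in\Gamma'^n\smallsetminus\Gamma^n$, where $\Gamma'$ is the value
group of a $|K|^+$-saturated elementary extension of $K$. Let $k'$ be its
residue field. The group $\Gamma'/\Gamma$ is torsion-free, so there is a
homomorphism $\lambda\colon\Gamma'/\Gamma\to\bbQ$ with
$w:=\lambda(\gamma)\in\bbZ^n\smallsetminus\{0\}$. The group
$D:=\bigcap_m(k'^\times)^m$ is divisible, so for $a\in D$ there is a
homomorphism $e\colon\bbQ\to D$ with $e(1)=a$. The map
$x\mapsto e(\lambda(v(x)))\cdot x$ is an automorphism of the exact sequence of
the extension, and it fixes $\RV^\times$, $k'$ and $\Gamma'$ pointwise. So it
preserves $X$, and on the fiber over $\gamma$ it is multiplication by $a^w$.
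Thus $X_\gamma$ is stable under $a^w$ for all $a\in D$. By saturation, it is
$mw$-stable for some $m\geq1$. This proves the claim.

We may now define $\chi(X):=\sum_{\gamma\in\Gamma^n}\chi_k(X_\gamma)$. This is
additive and multiplicative, and it vanishes on $\RV_{<1}^\times$. Let $Z$ be
the graph of a definable bijection $X\to X'$. For each $\gamma$, only finitely
many fibers $Z_{(\gamma,\gamma')}$ are non-empty, so
$\chi_k(X_\gamma)=\sum_{\gamma'}\chi_k(Z_{(\gamma,\gamma')})$. Hence
$\chi(X)=\chi(Z)$, and in the same way $\chi(X')=\chi(Z)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $G=(\prod_p\bbZ_p^{r_p})\rtimes Q$ be of scalar type, with action given by
$\theta\colon Q\to\Zhat^\times=\Gal(\bbQ(\mu_\infty)/\bbQ)$. Apply
\cite[Theorem~23.1.1]{FJ} to $\bbQ(\mu_\infty)$ over the fixed field of
$\theta(Q)$. This gives a PAC field $k$ with $G_k=Q$ and cyclotomic character
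$\theta$. Choose any ordering on
$\Gamma:=\bbQ\oplus\bigoplus_p\bbZ_{(p)}^{r_p}$, and let $K:=k((t^\Gamma))$ be
the field of Hahn series. Then
\[
G_K\cong\Hom\bigl((\Gamma\otimes\bbQ)/\Gamma,\mu_\infty\bigr)\rtimes G_k\cong G,
\]
and $\KO(K)\ne0$ by Propositions~\ref{prop:pac} and~\ref{prop:hensel}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}
\label{sect:cyclic}

The converse part of Theorem~\ref{thm:cyclic} is contained in
Proposition~\ref{prop:pac}. For the direct part, we have to exclude the
henselian examples just constructed.

\subsection{Non-divisible value groups}

The following lemma is a relative of the theorem of Boissonneau, Stout and
Vermeulen \cite{BSV} that non-divisible ordered abelian groups have trivial
Grothendieck ring. Its proof is modelled on the familiar decomposition of a
quadrant into two sectors. We do not need the valuation to be definable.

\begin{lem}\label{lem:rigid}
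Let $E$ be a field with an Euler characteristic $\chi$ and with a henselian
valuation $v$ whose residue characteristic is not $p$ and whose value group is
not $p$-divisible. If $2\le d_p(E)<\infty$, then $\chi(E^\times)=0$.
\end{lem}

\begin{proof}
Write $V:=E^\times/p$ additively, and view its elements as cosets of
$H:=(E^\times)^p$. They all have the same Euler characteristic $s$, and
$\chi(E^\times)=|V|s$. Suppose that $s\ne0$.

Choose a subgroup $U\subset V$ of index $p$ which contains the classes of all
units. Note that $U\neq0$. If $x\in\alpha$ and $y\in\beta$ with
$\alpha-\beta\notin U$, then $v(x)\neq v(y)$. By Hensel's lemma, $x+y$ then
lies in the class of the summand of smaller value.

For $\alpha\in V$, put $C_\alpha:=\{x\in\alpha\mid1+x\in H\}$ and
$f(\alpha):=\chi(C_\alpha)/s$. If $\alpha\notin U$, then
$C_\alpha=\{x\in\alpha\mid v(x)>0\}$, and inversion maps
$\alpha\smallsetminus C_\alpha$ onto $C_{-\alpha}$. Hence
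\begin{equation}\label{eq:half}
f(\alpha)+f(-\alpha)=1\qquad(\alpha\notin U).
\end{equation}

Now let $\alpha=\beta+\gamma$ with $\alpha,\gamma\notin U$ and $\beta\ne0$. We
compute the Euler characteristic of
\[
D:=\{(x,y)\in\alpha\times\beta\mid1+x+y\in H\}
\]
in two ways. If $(x,y)\in D$, then $v(x)>0$; otherwise we would have
$1+x\in\alpha$ and so $1+x+y\in\alpha\cup\beta$. Therefore
$(x,y)\mapsto(x,y/(1+x))$ is a bijection $D\to C_\alpha\times C_\beta$.
On the other hand, $x+y$ always lies in $\alpha$ or in $\beta$. The part of $D$
where $x+y\in\beta$ maps bijectively to $C_\gamma\times C_\beta$ by
$(x,y)\mapsto(x/y,x+y)$. The other part maps bijectively to
$C_{-\gamma}\times C_\alpha$ by $(x,y)\mapsto(y/x,x+y)$. Together with
\eqref{eq:half}, this gives
\begin{equation}\label{eq:quadrant}
f(\beta+\gamma)\bigl(f(\beta)+f(\gamma)-1\bigr)=f(\beta)f(\gamma)
\qquad(\beta\ne0;\ \gamma,\,\beta+\gamma\notin U).
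\end{equation}

Next, we show that $f$ has no zero on $V\smallsetminus\{0\}$. If
$f(\gamma)=0$ with $\gamma\notin U$, then \eqref{eq:quadrant} yields
$f(j\gamma)=0$ for $1\le j\le p-1$ by induction, contradicting \eqref{eq:half}.
So outside $U$, $f$ does not take the value $0$, and by \eqref{eq:half} it does
not take the value $1$ either. Now \eqref{eq:quadrant} shows that
$f(\beta)\neq0$ for $\beta\in U\smallsetminus\{0\}$, too.

Put $\eta:=1-1/f$. This function never takes the value $1$, and it is non-zero
outside $U$. The relations \eqref{eq:half} and \eqref{eq:quadrant} become
\[
\eta(\gamma)\eta(-\gamma)=1\quad\text{and}\quad
\eta(\beta+\gamma)=\eta(\beta)\eta(\gamma).
\]
Fix $\gamma\notin U$ and $\beta\in U\smallsetminus\{0\}$. We get
$\eta(j\gamma)=\eta(\gamma)^j$ for $1\le j\le p-1$, so $\eta(\gamma)^p=1$. We
also get $\eta(\gamma+j\beta)=\eta(\gamma)\eta(\beta)^j$ for all $j\geq0$, so
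$\eta(\beta)$ is a $p$-th root of unity; it is primitive, as it is not $1$. But
then $\eta(\gamma+j\beta)=1$ for a suitable $j$, which is impossible.
\end{proof}

\subsection{The Galois group is pro-cyclic}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Suppose that $q=\chi(K)$ is not a root of unity. Then $\chi(L^\times)\ne0$ for
every finite extension $L$ of $K$, and $F:=K(\sqrt{-1})$ is good.

The field $K$ is not formally real. Otherwise, the set $K_{>0}$ of positive
elements of an ordering would be a finite union of square classes, hence
definable. Both $(0,1)$ and $(1,\infty)$ are in definable bijection with
$K_{>0}$, so we would get $\chi(K_{>0})=-1$ and $q=-1$. Thus $G_K$ is
torsion-free.

Let $p$ be a prime and $E:=F(\mu_p)$. If $d_p(E)\ge2$, then by
Proposition~\ref{prop:radical}, Fact~\ref{fact:ko} applies to $E$, and
Lemma~\ref{lem:rigid} gives $\chi(E^\times)=0$. So $d_p(E)\leq1$, and the Sylow
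$p$-subgroups of $G_F$ are pro-cyclic. A torsion-free pro-$2$ group with a
pro-cyclic subgroup of index two is pro-cyclic. Hence all Sylow subgroups of
$G_K$ are pro-cyclic.

Suppose that $G_K$ is not pro-cyclic. Then it has a non-cyclic finite quotient
whose Sylow subgroups are cyclic. By the theorem of H\"older, Burnside and
Zassenhaus, this quotient has the form $C\rtimes C'$, where $C$ and $C'$ are
cyclic of coprime orders and $C\ne1$ is the commutator subgroup. Choose a prime
$p$ dividing $|C|$. Then $G_K$ has a quotient $\bbF_p\rtimes C'$ in which $C'$
acts by a non-trivial character $\theta$.

Let $L$ be the compositum of $K(\mu_p)$ and the fixed field of the kernel of
$\theta\colon G_K\to\bbF_p^\times$. The image of $G_L$ in $\bbF_p\rtimes C'$
contains $\bbF_p$ and lies in the direct product of $\bbF_p$ and a subgroup of
$C'$. So $\Hom(G_L,\bbF_p)^{\theta^{-1}}\neq0$, that is,
$(L^\times/p)^{\omega\theta^{-1}}\ne0$. As $\omega\theta^{-1}\neq\omega$,
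Lemma~\ref{lem:eigen} gives $\chi(L^\times)=0$. This contradiction finishes the
proof.
\end{proof}

\section{Open problems}
\label{sect:open}

\subsection{Removing the finite index}

Theorem~\ref{thm:main} classifies the Galois groups only up to open subgroups,
and Corollary~\ref{cor:pac} leaves a corresponding gap. The simplest case we
cannot decide is a PAC field which contains all roots of unity and has Galois
group $\bbZ_3\rtimes\bbZ_2$, with $\bbZ_2$ acting by inversion. Does it have an
Euler characteristic? By Theorem~\ref{thm:cyclic}, its value on the line would
have to be a root of unity.

\subsection{Positive characteristic}

Proposition~\ref{prop:const} holds for all primes different from the
characteristic. At the characteristic itself, Lemma~\ref{lem:index} can be
applied to Artin--Schreier maps, but this only gives $\chi(K)=0$, which is no
contradiction. We do not know whether Theorem~\ref{thm:main} holds for all
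perfect fields.

\subsection{From groups to fields}

Our results describe the Galois group, but not the field. Suppose that $K$ is
as in Theorem~\ref{thm:cyclic} and has no non-trivial henselian valuation. Must
$K$ be PAC? If so, the fields of \cite{Ha2} would be the only non-henselian
fields of characteristic zero with small Galois group that can carry motives.

\end{document}
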